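\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[bookmarks=true]{hyperref}

\title{Automorphisms of split Cartan modular curves\\ and the self-intersection of $T_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{prop}{Proposition}
\newtheorem{lema}{Lemma}
\newtheorem{teo}{Theorem}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Xs}{X_{\operatorname{split}}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cT}{{\mathcal T}}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of Gonz\'alez's theorem on the automorphisms of $\Xs(p)$. All primes $p\geq 17$ are treated at once, with no gonality bound and no machine computation.
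\end{abstract}

\section{Introduction}

Let $p$ be a prime and let $\Xs(p)/\Q$ be the modular curve associated with the normalizer of a split Cartan subgroup of $\operatorname{GL}_2(\F_p)$. We identify it over $\Q$ with the quotient of $X_0(p^2)$ by the Fricke involution $w_{p^2}$. It has positive genus exactly when $p\geq 11$.

Building on the work of Kenku and Momose \cite{KM} on $X_0(N)$ and of Baker and Hasegawa \cite{BH} on $X_0(p)/w_p$, Gonz\'alez proved the following result in \cite{Gon}.

\begin{teo}\label{main}
Let $p\geq 11$ be a prime. Every automorphism of $\Xs(p)$ is defined over $\Q$. The group $\Aut(\Xs(p))$ is isomorphic to $(\Z/2\Z)^2$ for $p=11$ and is trivial for $p\geq 13$.
\end{teo}

In \cite{Gon}, a gonality argument reduces the problem to $p\leq 31$. The primes $17$, $19$, $23$, $29$ and $31$ are then excluded by computing newforms and counting points over dozens of finite fields. Dose, Lido and Mercuri extended the theorem to other Cartan curves in \cite{DLM22}, and treated general modular curves of prime level $p>311$ in \cite{DLM26}. They use a lower bound for the gonality to transfer a commutation relation with Hecke operators from the Jacobian to the curve. They then show that automorphisms preserve cusps and elliptic points, so that they come from the normalizer of the congruence subgroup. Small levels again require computation.

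Here we replace the gonality by an intersection number. Write $X=\Xs(p)$ and let $g$ be its genus. The Hecke correspondence at $2$ is an irreducible curve $\cT\subset X\times X$ with
$$
\cT\cdot\cT=2\,|X(\F_4)|-8(g-1)\,,
$$
and a count by hand shows that this is negative for every $p\geq 17$. Hence $\cT$ is the only irreducible curve in its cohomology class, and automorphisms have to respect it. Its shape near the cusp $\infty$ then forces them to be trivial, without any study of elliptic points or normalizers. Tables of newforms are used only for $p=11$ and $p=13$.

\section{General facts}

Throughout, $p\geq 11$ and $J$ is the Jacobian of $X$. Let $K=\Q(\sqrt{(-1)^{(p-1)/2}p})$, which is the only quadratic field unramified at all primes other than $p$, and let $\chi$ be its Dirichlet character. The roots of unity in $K$ are $\pm1$. We write $G_L$ for the absolute Galois group of a number field $L$. Put $\delta=1$ if $p\equiv 1\pmod 3$ and $\delta=0$ otherwise. The genus formula reads
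\begin{equation}\label{genus}
g=\frac{(p-3)(p-5)-8\delta}{24}\geq\frac{(p-1)(p-7)}{24}\,.
\end{equation}
Since $g\geq 2$, the group $\Aut(X)$ is finite and acts faithfully on $J$.

\vskip 0.2cm
The curve $X$ has a smooth proper model over $\Z[1/p]$ (see \cite{DR}). Its noncuspidal geometric points are the isomorphism classes of pairs $(E,\{A,B\})$, where $E$ is an elliptic curve and $A\neq B$ are lines in $E[p]$. The cusps stay distinct modulo $2$. The cusp $\infty$ is rational. The others can be indexed by $\F_p^*/\{\pm1\}$ so that $G_\Q$ acts through multiplication by the mod $p$ cyclotomic character. Since $(p-1)/2>2$ and $4\not\equiv\pm1\pmod p$,
\begin{equation}\label{cusps}
\text{$\infty$ is the only cusp in $X(K)$ and the only cusp in $X(\F_4)$.}
\end{equation}

Let $[z]\in X(\C)$ be the image, through $X_0(p^2)$, of a point $z$ of the upper half-plane. The function $q=e^{2\pi i z}$ is a local coordinate on $X$ at $\infty$. The Hecke correspondence at $2$ on $X_0(p^2)$ is symmetric and commutes with $w_{p^2}$. It therefore gives a symmetric correspondence $\cT$ on $X$, of degree $3$ over each factor, with
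\begin{equation}\label{hecke}
\cT([z])=[2z]+[z/2]+[(z+1)/2]\,,\qquad \cT(\infty)=3\,\infty\,.
\end{equation}
As a divisor on $X\times X$, $\cT$ is a reduced and irreducible curve. Indeed, its support is the image of $X_0(2p^2)$ under $z\mapsto([z],[2z])$, and the three points in (\ref{hecke}) are distinct when $\operatorname{Im}z$ is large. We denote by $T_2$ the endomorphism of $J$ induced by $\cT$. It is defined over $\Q$ and is fixed by the Rosati involution $\alpha\mapsto\alpha^\dagger$.

\vskip 0.2cm
Let $\cN$ be the set consisting of the normalized newforms of weight $2$ on $\Gamma_0(p)$, together with those on $\Gamma_0(p^2)$ that are fixed by $w_{p^2}$. Let $V$ be the $p$-adic Tate module of $J$ tensored with $\overline\Q_p$. By Atkin--Lehner and Eichler--Shimura theory (cf. \cite{DS}),
$$
V=\bigoplus_{f\in\cN}V_f\,,
$$
where $V_f$ is the two-dimensional representation of $G_\Q$ attached to $f$. It is unramified outside $p$ and its determinant is the cyclotomic character. We fix a Frobenius element $\varphi\in G_\Q$ at $2$. On $V$ we have
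\begin{equation}\label{ES}
T_2=\varphi+2\varphi^{-1}\,,\qquad |X(\F_4)|=5-\tr(\varphi^2)\,.
\end{equation}

We need the following theorem of Ribet (see Section 3, Proposition 4.4 and Theorem 4.5 of \cite{Rib}). If $f$ has no complex multiplication (CM), then $V_f$ is irreducible under every open subgroup of $G_\Q$. If $f$ has CM, then it comes from a Hecke character $\psi$ of type $(1,0)$ of an imaginary quadratic field $F$, and $V_f$ is a sum of two characters of $G_F$. In this case the level of $f$ is $|\operatorname{disc}F|$ times the norm of the conductor of $\psi$, and its Nebentypus is $a\mapsto\chi_F(a)\psi((a))/a$, where $\chi_F$ is the character of $F$.

\vskip 0.2cm
Finally, let $D$ be a divisor on $X\times X$ which has degrees $d_1,d_2$ over the two factors and induces $\alpha\in\End(J)$. The three K\"unneth components of the class of $D$ in $H^2(X(\C)\times X(\C),\Q)$ are given by $d_1$, $d_2$ and $\alpha$, so these data determine the class. The Lefschetz formula (cf. Section 16.1 of \cite{Ful}) gives
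\begin{equation}\label{lef}
D\cdot D=2d_1d_2-\tr(\alpha^\dagger\alpha\mid V)\,.
\end{equation}

\section{The hyperelliptic curve $\Xs(11)$}

\begin{prop}\label{eleven}
Theorem \ref{main} holds for $p=11$.
\end{prop}

\noindent{\bf Proof.} Here $g=2$ and $J$ is isogenous over $\Q$ to the product of the elliptic curves 11A and 121B of \cite{Cre}. The first has no CM and $a_2=-2$. The second has CM by $K=\Q(\sqrt{-11})$ and $a_2=0$. Thus $\End(J)\otimes\Q=\Q\times K$, and in this algebra $\iota:=T_2+1$ equals $(-1,1)$. So $J$ has exactly four automorphisms of finite order, namely $\pm1$ and $\pm\iota$, and they are defined over $\Q$. All four preserve the principal polarization, because $\iota^\dagger\iota=\iota^2=1$. Since $X$ is hyperelliptic, Torelli's theorem (Theorem 12.1 of \cite{Mil}) identifies $\Aut(X)$ with the automorphism group of the polarized Jacobian, and this identification is Galois equivariant.
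\hfill$\Box$

\section{Preliminary lemmas}

The first lemma is known. It appears in \cite{Gon} and goes back to Lemmas 1.4 and 2.6 of \cite{KM}, whose method we follow.

\begin{lema}\label{field}
Let $p\geq 13$ and $u\in\Aut(X)$. Then $u$ is defined over $K$, and its conjugate $u':=u^\varphi$ satisfies
$$
T_2\,u=u'\,T_2\,,\qquad T_2\,u'=u\,T_2\qquad\text{in }\End(J)\,.
$$
\end{lema}

\noindent{\bf Proof.} Let $c$ be the number of forms in $\cN$ with CM. We first check that
\begin{equation}\label{cm}
g>2c+1\,.
\end{equation}
This is clear if $c=0$, since $g\geq3$. Suppose that $f\in\cN$ has CM. Its level divides $p^2$, so $F=K$, $p\equiv3\pmod4$, and the conductor of $\psi$ divides $(\sqrt{-p})$. An integer $\beta$ of $K$ prime to $p$ is congruent modulo $\sqrt{-p}$ to some $a\in\Z$. As the Nebentypus is trivial, $\psi((\beta))=\chi(a)\beta$. Hence $\psi$ is determined on principal ideals, and $c$ is at most the class number $h$ of $K$. For $p=19,23,31$ we have $h=1,3,3$ and $g=9,15,30$. For $p\geq43$, Dirichlet's class number formula gives $h\leq(p-1)/2$, while $g>p$ by (\ref{genus}). This proves (\ref{cm}).

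Let $L\supseteq K$ be a finite Galois extension of $\Q$ over which all automorphisms of $X$ are defined, and let $W\subseteq V$ be the sum of the $V_f$ for $f$ without CM. These $V_f$ are irreducible under $G_L$ and the others are sums of characters of $G_L$. So $u$ preserves $W$ and defines an element of
$$
\End_{G_L}(W)=\bigoplus_{f_1,f_2\text{ without CM}}\Hom_{G_L}(V_{f_1},V_{f_2})\,.
$$
By Schur's lemma, each nonzero summand is a line. The group $G_\Q$ acts on it by a character $\varepsilon$ unramified outside $p$, and $V_{f_2}\simeq V_{f_1}\otimes\varepsilon$. Taking determinants gives $\varepsilon^2=1$, so $\varepsilon$ is trivial on $G_K$. Therefore, for $\tau\in G_K$, the automorphism $v=u^{-1}u^\tau$ is the identity on $W$, and $X/\langle v\rangle$ has genus at least $g-c$. If $v\neq1$, the Riemann--Hurwitz formula gives $g-1\geq2(g-c-1)$, contrary to (\ref{cm}). Thus $u$ is defined over $K$.

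Since $\varphi^2\in G_K$, we have $(u')'=u$ and, on $V$, $u'=\varphi u\varphi^{-1}=\varphi^{-1}u\varphi$. Both relations now follow from (\ref{ES}).
\hfill$\Box$

\vskip 0.2cm
Ogg \cite{Ogg} counted supersingular points to bound from below the number of points of a modular curve over $\F_4$. For our curve, such a count misses at most four points.

\begin{lema}\label{count}
Set $s=\big((p+1)(p+3)+16\delta\big)/24$. Then
$$
s+1\leq|X(\F_4)|\leq s+4\,.
$$
\end{lema}

\noindent{\bf Proof.} By (\ref{cusps}), there is one cusp in $X(\F_4)$. We show that there are exactly $s$ points with $j=0$, and at most one for each $j\in\F_4^*$.

For $j=0$, take $E\colon y^2+y=x^3$. Its Frobenius over $\F_4$ is $-2$, so every point $(E,\{A,B\})$ is rational over $\F_4$. These points correspond to the orbits of the group $\Aut(E)/\{\pm1\}\simeq A_4$, which embeds in $\operatorname{PGL}(E[p])$, on the $p(p+1)/2$ pairs of lines. Each of its three involutions fixes either no line or two lines, and in both cases it stabilizes $(p+1)/2$ pairs. Each of its eight elements of order $3$ fixes $2\delta$ lines, so it stabilizes $\delta$ pairs. By Burnside's lemma, the number of orbits is
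$$
\frac1{12}\left(\frac{p(p+1)}2+\frac{3(p+1)}2+8\delta\right)=s\,.
$$

For $j\in\F_4^*$, choose $E/\F_4$ with invariant $j$. Then $\Aut(E)=\{\pm1\}$, so $(E,\{A,B\})$ is rational over $\F_4$ exactly when the Frobenius $\pi$ of $E$ stabilizes $\{A,B\}$. Since $E$ is ordinary, the trace $t$ of $\pi$ is odd, and so $t\in\{\pm1,\pm3\}$ by Hasse's bound. As $t\not\equiv0\pmod p$, $\pi$ cannot exchange $A$ and $B$, so it must fix both. As $t^2-16\in\{-15,-7\}$ is nonzero modulo $p$, $\pi$ is not scalar on $E[p]$ and fixes at most two lines. Hence there is at most one such pair.
\hfill$\Box$

\begin{lema}\label{negative}
If $p\geq17$, then $\cT\cdot\cT<0$.
\end{lema}

\noindent{\bf Proof.} On each $V_f$ we have $\det\varphi=2$, so $\varphi$ and $2\varphi^{-1}$ have the same eigenvalues. By (\ref{lef}) and (\ref{ES}),
$$
\cT\cdot\cT=18-\tr(T_2^2)=18-2\tr(\varphi^2)-8g=2\,|X(\F_4)|-8(g-1)\,.
$$
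Lemma \ref{count} and (\ref{genus}) now give
$$
\cT\cdot\cT\leq2(s+4)-8(g-1)=4\delta-\frac{(p-15)(p+3)}4\,,
$$
which is at most $-6$ for $p\geq17$.
\hfill$\Box$

\section{Proof of Theorem \ref{main}}

By Proposition \ref{eleven}, we may assume $p\geq13$. Let $u\in\Aut(X)$ and let $u'$ be as in Lemma \ref{field}. We must show that $u=1$.

\vskip 0.2cm
\noindent{\it The case $p\geq17$.} Let $\cT'$ be the image of $\cT$ under the automorphism $u\times u'$ of $X\times X$. It is an irreducible curve of degree $3$ over each factor, and it induces $u'\,T_2\,u^{-1}=T_2$ on $J$. So $\cT'$ and $\cT$ have the same cohomology class, and $\cT\cdot\cT'=\cT\cdot\cT<0$ by Lemma \ref{negative}. Two distinct irreducible curves on a smooth projective surface have nonnegative intersection number. Hence $\cT'=\cT$. The same holds with $u$ and $u'$ exchanged, so for all $P\in X(\C)$ we have the equalities of divisors
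\begin{equation}\label{comm}
\cT(u(P))=u'(\cT(P))\,,\qquad\cT(u'(P))=u(\cT(P))\,.
\end{equation}

Relations of this kind are used in \cite{DLM22} and in Section 3 of \cite{DLM26} to show that automorphisms preserve cusps and elliptic points. We only need to follow the cusp $\infty$. Put $Q=u(\infty)$ and $Q'=u'(\infty)$. By (\ref{hecke}) and (\ref{comm}),
$$
\cT(Q)=3\,Q'\,,\qquad\cT(Q')=3\,Q\,.
$$
If $Q=[z]$ for some $z$ in the upper half-plane, then $[2^nz]\in\{Q,Q'\}$ for all $n\geq0$. This is impossible, because the points $[2^nz]$ are different from $\infty$ and converge to $\infty$. So $Q$ is a cusp. It is rational over $K$ by Lemma \ref{field}, so $Q=\infty$ by (\ref{cusps}). Likewise $Q'=\infty$.

In the coordinate $q$, write $u(q)=\zeta q+O(q^2)$. The number $\zeta$ gives the action of $u$ on the tangent line at $\infty$, so it is a root of unity in $K$. Thus $\zeta=\pm1$ and, by conjugation, $u'(q)=\zeta q+O(q^2)$ too. By (\ref{hecke}), $\cT$ sends the point with small coordinate $q$ to the three points with coordinates $q^2$ and $\pm\sqrt q$. So (\ref{comm}) gives
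$$
u'(q^2)\in\left\{u(q)^2,\ \pm\sqrt{u(q)}\right\}\,.
$$
Comparing absolute values as $q\to0$, we get $u'(q^2)=u(q)^2$. Hence $\zeta=\zeta^2=1$. If $u\neq1$, then $u(q)=q+bq^k+\cdots$ with $b\neq0$ and $k\geq 2$, and the $n$-th iterate of $u$ is $q+nbq^k+\cdots$. This is impossible since $u$ has finite order. Therefore $u=1$.

\vskip 0.2cm
\noindent{\it The case $p=13$.} Here $g=3$, $K=\Q(\sqrt{13})$, and $\cN$ is the newform orbit 169.2.a.b of \cite{LMFDB} (see also \cite{Bar}). The characteristic polynomial of $T_2$ on $\Omega=H^0(X_K,\Omega^1)$ is $x^3+2x^2-x-1$. This cubic is irreducible over $\Q$, hence over $K$. So $M=K[T_2]=K[T_2^2]$ is a field with a real embedding, and $\Omega$ has dimension one over $M$. By Lemma \ref{field}, $u$ acts on $\Omega$ and commutes with $T_2^2$. It therefore acts as a root of unity of $M$, that is, as $\pm1$.

If it acted as $-1$, then $X/\langle u\rangle$ would have genus $0$ and $u$ would be a hyperelliptic involution. As $X$ has a rational point, it would have a map of degree $2$ to $\PP^1$ over $\Q$, and reduction modulo $2$ would give $|X(\F_4)|\leq2\,|\PP^1(\F_4)|=10$, as in \cite{Ogg}. But $|X(\F_4)|\geq11$ by Lemma \ref{count}. So $u$ acts trivially on $\Omega$, and $u=1$.
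\hfill$\Box$

\begin{rem}
The eigenvalues of $T_2$ quoted above give $\cT\cdot\cT=10$ for $p=11$ and $\cT\cdot\cT=6$ for $p=13$. Thus the range of primes in Lemma \ref{negative} cannot be enlarged.
\end{rem}

\end{document}
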